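\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\Tof}{\mathrm{Tof}}
\newcommand{\Tc}{\tau}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\title{Toffoli counts and the cost of uncomputation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Toffoli count of a unitary operator is the least number of Toffoli gates in a circuit implementing it, when Clifford gates and clean ancillas are free and there are no measurements. We determine the Toffoli counts of multi-controlled NOT gates, adders, comparators and incrementers. In particular, the NOT gate with $k$ controls needs exactly $2k-3$ Toffoli gates and the $n$-bit adder needs exactly $2n-1$, so the standard circuits are optimal. These values are about twice the previous lower bounds. We also find the exact trade-off between Toffoli gates and unbiased Pauli measurements for these operators.
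\end{abstract}

\maketitle

\section{Introduction}

Let $\caH_n=(\CC^2)^{\otimes n}$ be the state space of $n$ qubits, with standard basis $\ket{x}$, $x\in\FF_2^n$, and let $\omega=e^{i\pi/4}$. A \emph{Clifford operator} is a product of the gates
\[
H=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad S=\mathrm{diag}(1,i),\qquad CZ=\mathrm{diag}(1,1,1,-1),
\]
applied to arbitrary qubits. The NOT and CNOT gates are examples. The two most common non-Clifford gates are $T=\mathrm{diag}(1,\omega)$ and the \emph{Toffoli gate} $\ket{x,y,z}\mapsto\ket{x,y,z\oplus xy}$.

A \emph{circuit} is a product of gates. A circuit $V$ on $n+a$ qubits \emph{implements} a unitary operator $U$ on $\caH_n$ if there is $\zeta\in\CC$ such that
\begin{equation}\label{eq:implements}
V(v\otimes\ket{0^a})=\zeta\,Uv\otimes\ket{0^a}\quad\text{for all }v\in\caH_n .
\end{equation}
The last $a$ qubits are called \emph{clean ancillas}.

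In fault-tolerant quantum computation non-Clifford gates are much more expensive than Clifford gates, so circuits are usually compared by the following quantities.

\begin{definition}
The \emph{Toffoli count} $\Tof(U)$ is the least number of Toffoli gates in a circuit of Clifford and Toffoli gates implementing $U$, with any number of clean ancillas. The \emph{$T$-count} $\Tc(U)$ is defined in the same way, with $T$ in place of the Toffoli gate.
\end{definition}

The usual circuits for logic and arithmetic follow Bennett's scheme \cite{Ben}: intermediate bits are computed, used, and then erased by repeating the gates that produced them. This erasure, called \emph{uncomputation}, nearly doubles the cost. It gives the textbook circuit with $2k-3$ Toffoli gates for the NOT gate with $k$ controls, denoted $C^kX$, see \cite{NC,Mas}. The same doubling appears in the ripple-carry adder of Cuccaro, Draper, Kutin and Moulton \cite{CDKM}, which has $2n-1$ Toffoli gates. Jones \cite{Jon} and Gidney \cite{Gid} showed that measurements can erase the intermediate bits at no Toffoli cost. It is natural to ask whether a circuit without measurements can avoid any part of the doubling.

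The known lower bounds do not answer this question, because they remain valid in the presence of such measurements. The dyadic monotone of Beverland, Campbell, Howard and Kliuchnikov \cite{BCHK} gives $\Tof(C^kX)\geq k-1$ and $\Tc(C^kX)\geq 2k-2$, and it gives $n-O(1)$ Toffoli gates for the adder. The Barnes--Wall norm of Kalra and Sinha \cite{KS} also applies to circuits with measurements. Khattar and Gidney \cite{KG} reach $2k-3$ with a single clean ancilla and refer to this count as optimal, but we know of no earlier matching lower bound for general Clifford+Toffoli circuits. For a recent discussion of the $T$-count of $C^kX$, see \cite{Maz}.

We prove that not a single Toffoli gate can be saved. The Toffoli counts are as follows:
\begin{enumerate}
\item $2k-3$ for $C^kX$, see Theorem \ref{thm:mcx};
\item $2n-5$ for Grover's diffusion operator on $n$ qubits, see Corollary \ref{cor:reflection};
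\item $2n-1$ for the $n$-bit adder with outgoing carry and $2n-3$ for the adder modulo $2^n$, see Theorem \ref{thm:adder};
\item $2n-1$ for the $n$-bit comparator and $2n-3$ for the equality test, see Theorem \ref{thm:comparator};
\item $2n-5$ for the incrementer modulo $2^n$, see Theorem \ref{thm:incrementer}.
\end{enumerate}
The lower bounds hold even if an arbitrary controlled Clifford operator, on any number of qubits, is counted as one gate. We also obtain $\Tc(C^kX)\geq 4k-5$. This doubles the leading constant of the known bound, although it does not determine the $T$-count.

Section \ref{sec:basics} recalls the Barnes--Wall lattice and proves our main tool, the \emph{Midpoint Lemma}. Each operator above moves some stabilizer state by an exponentially small, non-zero amount. We run the first half of a circuit forwards from this state and the second half backwards from it. The two resulting vectors are very close but different, so one of them has a large denominator. Hence half of the circuit already costs as much as the earlier bounds charge for the whole.

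Section \ref{sec:counts} contains the computation of the Toffoli counts.

Section \ref{sec:measurements} deals with unbiased measurements. We show that each one saves exactly one Toffoli gate, until all the uncomputation has been removed.

Section \ref{sec:more} gives two further applications and some open problems.

\section{Basics}\label{sec:basics}

We begin with the Barnes--Wall lattice. Its description as a tensor power is taken from Nebe, Rains and Sloane \cite{NRS}. Its relation with stabilizer operations was developed by Kliuchnikov and Sch\"onnenbeck \cite{KSc}, and Kalra and Sinha \cite{KS} used it to bound non-Clifford gate counts. Lemmas \ref{lem:gates} and \ref{lem:minimum} are versions of facts from these works, and we include the proofs.

Let $R=\ZZ[\omega]$, $D=R[1/2]$ and $\lambda=1-\omega$. The element $\lambda$ has norm $2$ over $\QQ$, so it is prime in $R$. Moreover
\[
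\lambda^2=\omega(1-\sqrt2)\sqrt2
\]
is a unit multiple of $\sqrt2$, and thus $D=R[1/\lambda]$. Let $E_n\subset\caH_n$ be the set of vectors with entries in $D$.

Put $\ket{\pm}=(\ket0\pm\ket1)/\sqrt2$. The $2^n$ tensor products of the vectors $\ket0$ and $\ket+$ form a basis of $E_n$ over $D$. Their span over $R$ is the \emph{Barnes--Wall lattice}
\[
L_n=\big(R\ket0+R\ket+\big)^{\otimes n},\qquad L_0=R.
\]
Note that $\ket1=\sqrt2\ket+-\ket0$ belongs to $L_1$.

The \emph{height} of a non-zero vector $v\in E_n$ is
\[
h(v)=\min\{j\in\ZZ:\lambda^jv\in L_n\},
\]
and we set $h(0)=-\infty$. Thus $-h(v)$ is the least $\lambda$-adic valuation of a coordinate of $v$ in the basis above. It follows that
\begin{equation}\label{eq:height}
h(v\pm w)\leq\max\{h(v),h(w)\},\qquad h(v/\sqrt2)=h(v)+2,\qquad h(v\otimes w)=h(v)+h(w).
\end{equation}

Let $Z=S^2$. A \emph{Pauli observable} is an operator $P$ conjugate to $Z\otimes I\otimes\cdots\otimes I$ by a Clifford operator, and its \emph{projectors} are $\Pi_\pm=(I\pm P)/2$. A \emph{controlled Clifford gate} is a unitary operator of the form
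\[
G=C_+\Pi_++C_-\Pi_-,
\]
where $C_+$ and $C_-$ are Clifford operators. The Toffoli gate has this form, with $C_+=I$ and $C_-$ a CNOT. So do the controlled $S$, the controlled $H$, and the controlled swap of two registers of any size. Whenever we count controlled Clifford gates, ordinary Clifford operators remain free.

\begin{lemma}\label{lem:gates}
Let $v\in E_n$. Then,
\begin{enumerate}
\item $h(Cv)=h(v)$ for every Clifford operator $C$;
\item $h(\sqrt2\,\Pi_\pm v)\leq h(v)$ for the projectors of every Pauli observable;
\item $h(G^{\pm1}v)\leq h(v)+2$ for every controlled Clifford gate $G$;
\item $h(T^{\pm1}v)\leq h(v)+1$, where $T$ acts on any one qubit.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The gate $H$ exchanges $\ket0$ and $\ket+$. The gate $S$ fixes $\ket0$ and sends $\ket+$ to $i\ket++\bar\omega\ket0$. The gate $CZ$ fixes $\ket0\ket0$, $\ket0\ket+$ and $\ket+\ket0$, and it sends $\ket+\ket+$ to $\ket+\ket+-\ket1\ket1$. Hence each generator maps $L_n$ into itself. The generators have finite order, so $CL_n=L_n$.

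(2) The operator $\sqrt2\,\proj0$ sends $\ket0,\ket+$ to $\sqrt2\ket0,\ket0$, and $\sqrt2\,\proj1$ sends them to $0,\ket1$. So both map $L_1$ into itself, and we conclude by (1).

(3) Apply (1), (2) and \eqref{eq:height} to $G$ and to $G^{-1}=G^\dagger=\Pi_+C_+^{-1}+\Pi_-C_-^{-1}$.

(4) The operator $\lambda T=\lambda I-\lambda^2\proj1$ maps $L_1$ into itself by (2). Finally, $T^{-1}=S^{-1}T$.
\end{proof}

Next we compare height and length. Let $\sigma$ be the automorphism of $\QQ(\omega)$ with $\sigma(\omega)=-\omega$, acting entrywise on vectors. For $v\in E_n$, let
\[
\rho(v)=\|v\|\cdot\|\sigma(v)\|.
\]
Since $\sigma$ commutes with complex conjugation, we have $\|\sigma(v)\|^2=\sigma(\|v\|^2)$. Hence $\rho(v)$ depends only on $\|v\|$, and $\rho(v)=\|v\|^2$ whenever $\|v\|^2$ is rational. Also, $\rho(\sqrt2\,v)=2\rho(v)$ and $\rho(\lambda v)=|1-\omega^2|\,\rho(v)=\sqrt2\,\rho(v)$.

\begin{lemma}\label{lem:minimum}
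If $v\in E_n$ is not zero, then $\rho(v)\geq 2^{-h(v)/2}$.
\end{lemma}

\begin{proof}
Replacing $v$ with $\lambda^{h(v)}v$, we must show that $\rho(v)\geq1$ for every non-zero $v\in L_n$. We use induction on $n$. If $n=0$, then $\rho(v)^2$ is the norm over $\QQ$ of a non-zero algebraic integer, so it is at least one.

If $n\geq1$, write $v=\ket0\otimes x+\ket+\otimes y$ with $x,y\in L_{n-1}$. Then
\[
v=\ket0\otimes v_0+\ket1\otimes v_1,\qquad v_0=x+y/\sqrt2,\qquad v_1=y/\sqrt2 .
\]
If one of $v_0,v_1$ is zero, then the other is $\pm x$, and $\rho(v)=\rho(x)\geq1$. Otherwise $\sqrt2\,v_0$ and $\sqrt2\,v_1$ are non-zero elements of $L_{n-1}$, so $\rho(v_0),\rho(v_1)\geq1/2$. The Cauchy--Schwarz inequality gives
\[
\rho(v)\geq\|v_0\|\,\|\sigma(v_0)\|+\|v_1\|\,\|\sigma(v_1)\|=\rho(v_0)+\rho(v_1)\geq1.\qedhere
\]
\end{proof}

Neither bound depends on the number of qubits, which is why we can allow arbitrarily many ancillas. We now apply them to the two halves of a circuit. Cutting a circuit in the middle is familiar from search algorithms for optimal circuits, see \cite{AMMR}.

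\begin{lemma}[{\sc Midpoint Lemma}]\label{lem:midpoint}
Let $V$ be a circuit on $N$ qubits, and let $\psi,\phi\in L_N$ be such that $V\psi\neq\phi$.
\begin{enumerate}
\item If $V$ consists of Clifford operators and $t$ controlled Clifford gates, then
\[
\rho(V\psi-\phi)\geq2^{-\lceil t/2\rceil}.
\]
\item If $V$ consists of Clifford operators and $t$ gates $T$, then
\[
\rho(V\psi-\phi)\geq2^{-\lceil t/2\rceil/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $V=V_2V_1$, where each factor contains at most $\lceil t/2\rceil$ of the $t$ gates, and let
\[
\delta=V_1\psi-V_2^{-1}\phi=V_2^{-1}(V\psi-\phi)\in E_N .
\]
Since $V_2$ is unitary, $\delta$ has the same length as $V\psi-\phi$. Thus $\delta\neq0$ and $\rho(\delta)=\rho(V\psi-\phi)$.

We have $h(\psi),h(\phi)\leq0$. By Lemma \ref{lem:gates}, both $V_1\psi$ and $V_2^{-1}\phi$ have height at most $2\lceil t/2\rceil$ in case (1), and at most $\lceil t/2\rceil$ in case (2). By \eqref{eq:height} the same bound holds for $h(\delta)$, and Lemma \ref{lem:minimum} gives the result.
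\end{proof}

\begin{example}
Let $U=I-2\proj{1^n}$ with $n\geq3$, and let $\psi=\ket+^{\otimes n}$. Then $\rho(U\psi-\psi)=2^{2-n}$, so $h(U\psi)\geq2n-4$. Following the height from the beginning of a circuit to its end, we find that $n-2$ Toffoli gates are needed to turn $\psi$ into $U\psi$. This is the bound of \cite{BCHK}. The Midpoint Lemma gives instead $\lceil t/2\rceil\geq n-2$, that is, $t\geq2n-5$.
\end{example}

The global phase in \eqref{eq:implements} is handled by the following standard fact.

\begin{lemma}\label{lem:phase}
If $\zeta\in D$ and $|\zeta|=1$, then $\zeta\in R$.
\end{lemma}

\begin{proof}
Write $\zeta=\lambda^j\xi$, with $j\in\ZZ$ and $\xi\in R$ not divisible by $\lambda$. Since $\bar\lambda=-\bar\omega\lambda$, the element $\bar\xi$ is not divisible by $\lambda$ either. So $\zeta\bar\zeta=1$ has $\lambda$-adic valuation $2j$, and $j=0$.
\end{proof}

\begin{definition}
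Let $g\geq1$ be an integer. A unitary operator $U$ on $\caH_n$ has a \emph{gap of order $g$} if its entries lie in $D$ and there are $\psi,\phi\in L_n$ with
\[
0<\rho(U\psi-\phi)\leq2^{-g}.
\]
\end{definition}

\begin{proposition}\label{prop:gap}
If $U$ has a gap of order $g$, then every circuit of Clifford operators and controlled Clifford gates implementing $U$ has at least $2g-1$ controlled Clifford gates. In particular $\Tof(U)\geq2g-1$. Moreover, $\Tc(U)\geq4g-1$.
\end{proposition}

\begin{proof}
Let $V$ be a circuit of either kind considered in Lemma \ref{lem:midpoint}, and assume \eqref{eq:implements}. The number $\zeta$ has modulus one and is an entry of $(U^\dagger\otimes I)V$, so $\zeta\in R$ by Lemma \ref{lem:phase}. Hence
\[
\psi'=\psi\otimes\ket{0^a}\quad\text{and}\quad\phi'=\zeta\,\phi\otimes\ket{0^a}
\]
belong to $L_{n+a}$. The vector $V\psi'-\phi'$ has the same length as $U\psi-\phi$, and so $0<\rho(V\psi'-\phi')\leq2^{-g}$. The Midpoint Lemma gives $\lceil t/2\rceil\geq g$ for controlled Clifford gates and $\lceil t/2\rceil\geq2g$ for $T$ gates.
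\end{proof}

\section{Toffoli counts}\label{sec:counts}

We identify a permutation $\pi$ of $\FF_2^n$ with the operator $\ket x\mapsto\ket{\pi(x)}$. We also identify $(x_0,\ldots,x_{n-1})\in\FF_2^n$ with the integer $\sum_j2^jx_j$.

\subsection{Permutations}

We first give a criterion that covers all of our families. It has one ingredient for the lower bound and one for the upper bound.

\begin{definition}
An affine subspace $A\subset\FF_2^n$ is a \emph{leaking subspace} for $\pi$ if exactly one point of $A$ is mapped outside $A$.
\end{definition}

A \emph{product step} is an operation on bits of the form
\[
w\leftarrow w\oplus\ell_0\oplus\ell_1\ell_2,
\]
where $\ell_0,\ell_1,\ell_2$ are affine functions of the bits other than $w$. A \emph{program} for $\pi$ is a sequence of NOT gates, CNOT gates and product steps, on $n$ bits and some auxiliary bits, which maps $(x,0)$ to $(\pi(x),0)$ for all $x$. A product step of a program is an \emph{erasure} if it leaves $w=0$ for every input $x$.

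\begin{definition}
A \emph{ladder of length $g$} for $\pi$ is a program for $\pi$ with $2g-1$ product steps, at least $g-1$ of which are erasures.
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $g\geq1$. If $\pi$ has a leaking subspace of dimension $g+1$, then it has a gap of order $g$, and so
\[
\Tof(\pi)\geq2g-1,\qquad\Tc(\pi)\geq4g-1.
\]
If $\pi$ also has a ladder of length $g$, then $\Tof(\pi)=2g-1$.
\end{theorem}

\begin{proof}
Let $A$ be the leaking subspace and let
\[
\psi=2^{-(g+1)/2}\sum_{x\in A}\ket x .
\]
This vector is obtained from $\ket+^{\otimes(g+1)}\otimes\ket{0^{n-g-1}}$ by NOT and CNOT gates, so $\psi\in L_n$. The symmetric difference of $\pi(A)$ and $A$ has exactly two points. Thus
\[
\|\pi\psi-\psi\|^2=2\cdot2^{-(g+1)}=2^{-g}.
\]
This number is rational, so it equals $\rho(\pi\psi-\psi)$. The lower bounds follow from Proposition \ref{prop:gap}.

A product step needs only one Toffoli gate. Indeed, using NOT and CNOT gates, we add $\ell_0$ to $w$ and write $\ell_1,\ell_2$ on two clean ancillas. We then apply a Toffoli gate with target $w$, and clear the two ancillas with NOT and CNOT gates. Hence a ladder of length $g$ gives $\Tof(\pi)\leq2g-1$.
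\end{proof}

\begin{remark}
A large algebraic degree is not enough to force the doubling. The successive steps $x_j\leftarrow x_j\oplus x_{j-1}y_j$, for $j=1,\ldots,g$, define a permutation having a coordinate of degree $g+1$, and they use only $g$ Toffoli gates.
\end{remark}

The ladders below are the standard circuits, see \cite{NC,CDKM,Gid}. We write them out because Section \ref{sec:measurements} uses their erasures.

\subsection{Multi-controlled NOT gates}

The gate $C^kX$ is the permutation
\[
(x_1,\ldots,x_k,z)\longmapsto(x_1,\ldots,x_k,z\oplus x_1\cdots x_k).
\]

\begin{theorem}\label{thm:mcx}
If $k\geq2$, then $\Tof(C^kX)=2k-3$ and $\Tc(C^kX)\geq4k-5$.
\end{theorem}

\begin{proof}
We apply Theorem \ref{thm:criterion} with $g=k-1$. The subspace $\{z=0\}$ has dimension $k$, and $(1,\ldots,1,0)$ is the only point that leaves it.

For the ladder, let $p_1=x_1$ and compute $p_j=p_{j-1}x_j$ on auxiliary bits, for $j=2,\ldots,k-1$. Add $p_{k-1}x_k$ to $z$, and then erase $p_{k-1},\ldots,p_2$ in this order. There are $2k-3$ product steps, including $k-2$ erasures.
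\end{proof}

A \emph{stabilizer state} is a vector $C\ket{0^n}$, where $C$ is a Clifford operator.

\begin{corollary}\label{cor:reflection}
If $n\geq3$ and $\ket s\in\caH_n$ is a stabilizer state, then
\[
\Tof\big(I-2\proj s\big)=2n-5.
\]
In particular, this is the Toffoli count of Grover's diffusion operator and of every transposition of two basis states.
\end{corollary}

\begin{proof}
The gate $C^{n-1}X$ is the reflection associated with the stabilizer state $\ket{1^{n-1}}\otimes\ket-$. Any two such reflections are conjugate by a Clifford operator, so they have the same Toffoli count. Up to sign, the diffusion operator is the case $\ket s=\ket+^{\otimes n}$. The transposition of $x$ and $y$ is the case $\ket s=(\ket x-\ket y)/\sqrt2$.
\end{proof}

\subsection{Adders}

Let $x,y$ be $n$-bit integers. The carries of $x+y$ are given by
\begin{equation}\label{eq:carry}
c_0=0,\qquad c_{j+1}=c_j\oplus(x_j\oplus c_j)(y_j\oplus c_j),
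\end{equation}
and bit $j$ of the sum is $x_j\oplus y_j\oplus c_j$, for $j<n$. We consider the permutations
\begin{align*}
\mathrm{Add}_n&:(x,y,z)\longmapsto(x,\ (x+y)\bmod2^n,\ z\oplus c_n),\\
\mathrm{ModAdd}_n&:(x,y)\longmapsto(x,\ (x+y)\bmod2^n).
\end{align*}

\begin{theorem}\label{thm:adder}
We have $\Tof(\mathrm{Add}_n)=2n-1$ for $n\geq1$, and $\Tof(\mathrm{ModAdd}_n)=2n-3$ for $n\geq2$.
\end{theorem}

\begin{proof}
For $\mathrm{Add}_n$ we apply Theorem \ref{thm:criterion} with $g=n$. The subspace
\[
\{(x,y,z):x\in\{0,1\},\ z=0\}
\]
has dimension $n+1$, and $(1,2^n-1,0)$ is the only point that leaves it.

For the ladder, use \eqref{eq:carry} to compute $c_1,\ldots,c_{n-1}$ on auxiliary bits and to add $c_n$ to $z$. Then, for $j=n-1,\ldots,1$, add $x_j\oplus c_j$ to $y_j$ and erase $c_j$. The erasure is a product step, because $x_{j-1}$, $y_{j-1}$ and $c_{j-1}$ have not yet been changed. Finally, add $x_0$ to $y_0$. There are $2n-1$ product steps, including $n-1$ erasures.

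For $\mathrm{ModAdd}_n$ we take $g=n-1$. The subspace
\[
\{(x,y):x\in\{0,1\},\ y<2^{n-1}\}
\]
has dimension $n$, and $(1,2^{n-1}-1)$ is the only point that leaves it. For the ladder, apply $\mathrm{Add}_{n-1}$ to the lower bits, with $y_{n-1}$ in the role of $z$, and then add $x_{n-1}$ to $y_{n-1}$.
\end{proof}

\begin{remark}
The counts are the same if the incoming carry $c_0$ is an additional input bit, left unchanged. We use the same ladders and add the equation $c_0=0$ to the leaking subspaces.
\end{remark}

\subsection{Comparators}

We write $[\,\cdot\,]\in\FF_2$ for the truth value of a statement. For $n$-bit integers $x,y$, let
\[
\mathrm{Comp}_n:(x,y,z)\longmapsto(x,y,z\oplus[x>y]),\qquad
\mathrm{Eq}_n:(x,y,z)\longmapsto(x,y,z\oplus[x=y]).
\]

\begin{theorem}\label{thm:comparator}
We have $\Tof(\mathrm{Comp}_n)=2n-1$ for $n\geq1$, and $\Tof(\mathrm{Eq}_n)=2n-3$ for $n\geq2$.
\end{theorem}

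\begin{proof}
For $\mathrm{Comp}_n$ we apply Theorem \ref{thm:criterion} with $g=n$. The subspace $\{x\in\{0,1\},\ z=0\}$ has dimension $n+1$, and $(1,0,0)$ is the only point that leaves it. The bit $[x>y]$ is the outgoing carry of $x+(2^n-1-y)$. So we obtain a ladder as follows: negate the bits of $y$, compute $c_1,\ldots,c_{n-1}$, add $c_n$ to $z$, erase $c_{n-1},\ldots,c_1$, and negate the bits of $y$ again.

For $\mathrm{Eq}_n$ we take $g=n-1$. The subspace $\{y=0,\ z=0\}$ has dimension $n$, and $(0,0,0)$ is the only point that leaves it. For the ladder, replace each $y_j$ with $x_j\oplus y_j\oplus1$, apply the ladder of $C^nX$ with these controls, and restore $y$.
\end{proof}

Thus the Toffoli counts of the adders and the comparator of \cite{CDKM}, which use one ancilla, are optimal even among circuits with arbitrarily many ancillas.

\subsection{Incrementers}

Let $\mathrm{Inc}_n$ be the permutation $x\mapsto(x+1)\bmod2^n$.

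\begin{theorem}\label{thm:incrementer}
If $n\geq3$, then $\Tof(\mathrm{Inc}_n)=2n-5$.
\end{theorem}

\begin{proof}
We apply Theorem \ref{thm:criterion} with $g=n-2$. The subspace $\{x<2^{n-1}\}$ has dimension $n-1$, and $2^{n-1}-1$ is the only point that leaves it.

Let $p_1=x_0$ and compute $p_j=p_{j-1}x_{j-1}$ on auxiliary bits, for $j=2,\ldots,n-2$. Add $p_{n-2}x_{n-2}$ to $x_{n-1}$. Then, for $j=n-2,\ldots,2$, add $p_j$ to $x_j$ and erase $p_j$. Finally, add $x_0$ to $x_1$ and negate $x_0$. There are $2n-5$ product steps, including $n-3$ erasures.
\end{proof}

We collect the results of this section in Table \ref{table}.

\begin{table}[htbp]
\centering
\begin{tabular}{l|c|c|c|l}
Operator & $g$ & Toffoli count & $T$-count at least & Result\\
\hline
$C^kX$ & $k-1$ & $2k-3$ & $4k-5$ & Theorem \ref{thm:mcx}\\
$\mathrm{Add}_n$ & $n$ & $2n-1$ & $4n-1$ & Theorem \ref{thm:adder}\\
$\mathrm{ModAdd}_n$ & $n-1$ & $2n-3$ & $4n-5$ & Theorem \ref{thm:adder}\\
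$\mathrm{Comp}_n$ & $n$ & $2n-1$ & $4n-1$ & Theorem \ref{thm:comparator}\\
$\mathrm{Eq}_n$ & $n-1$ & $2n-3$ & $4n-5$ & Theorem \ref{thm:comparator}\\
$\mathrm{Inc}_n$ & $n-2$ & $2n-5$ & $4n-9$ & Theorem \ref{thm:incrementer}
\end{tabular}
\medskip
\caption{When $g\geq1$, each operator has a gap of order $g$ and a ladder of length $g$.}
\label{table}
\end{table}

\section{Measurements}\label{sec:measurements}

We now allow Pauli measurements, and we let all later operations depend on their outcomes.

An \emph{adaptive circuit} on $n+a$ qubits is a finite rooted tree whose edges are labelled by operators. Each vertex which is not a leaf is of one of two kinds. Either it has one outgoing edge, labelled by a Clifford operator or a Toffoli gate, or it is a \emph{measurement}, and it has two outgoing edges labelled by the projectors $\Pi_\pm$ of a Pauli observable. A \emph{branch} is a path from the root to a leaf.

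For a vertex $u$, let $K_u:\caH_n\to\caH_{n+a}$ be the map that appends $\ket{0^a}$ and then applies the labels on the path from the root to $u$. The circuit \emph{implements} $U$ if for each leaf $u$ there is $c_u\in\CC$ with
\[
K_uv=c_u\,Uv\otimes\ket{0^a}\quad\text{for all }v\in\caH_n.
\]
A measurement $u$ with children $u_\pm$ is \emph{unbiased} if $\|K_{u_\pm}v\|^2=\frac12\|K_uv\|^2$ for all $v$. These are the measurements of probability one half considered in \cite{BCHK}, and they include those used in \cite{Jon,Gid}. A measurement whose outcome is the same for all inputs can be deleted, together with its impossible subtree, so we do not consider those.

\begin{definition}
For $m\geq0$, let $\Tof_m(U)$ be the least $t$ such that $U$ is implemented by an adaptive circuit whose measurements are all unbiased, and which has at most $t$ Toffoli gates and at most $m$ measurements on each branch.
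\end{definition}

Thus $\Tof_0(U)=\Tof(U)$. In the next result, the bound $g$ is of the kind already given by the monotones of \cite{BCHK,KS}. The bound $2g-1-m$ is the new part.

\begin{proposition}\label{prop:adaptive}
If $U$ has a gap of order $g$, then $\Tof_m(U)\geq\max\{g,\ 2g-1-m\}$.
\end{proposition}

\begin{proof}
Let $\psi,\phi\in L_n$ satisfy $0<\rho(U\psi-\phi)\leq2^{-g}$, and fix an adaptive circuit with unbiased measurements implementing $U$. If $j$ measurements precede a vertex $u$, let $V_u=2^{j/2}K_u$. This is an isometry with entries in $D$. Set
\[
\alpha(u)=h(V_u\psi),\qquad\beta(u)=h(V_uU^\dagger\phi).
\]
The vector $V_u\psi-V_uU^\dagger\phi$ has the same length as $U\psi-\phi$. By Lemma \ref{lem:minimum} its height is at least $2g$, and hence
\begin{equation}\label{eq:max}
\max\{\alpha(u),\beta(u)\}\geq2g\quad\text{for every vertex }u.
\end{equation}

Let $t(u)$ be the number of Toffoli gates between the root and $u$. Let $r(u)$ be the largest total number of Toffoli gates and measurements on a path from $u$ to a leaf.

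\medskip
\emph{Claim.} We have $\alpha(u)\leq2t(u)$ and $\beta(u)\leq2r(u)$.
\medskip

We prove the first inequality starting from the root, where $\alpha\leq0$. At a measurement we have $V_{u_\pm}=\sqrt2\,\Pi_\pm V_u$. So, by Lemma \ref{lem:gates}, measurements and Clifford operators do not increase $\alpha$, and a Toffoli gate increases it by at most two.

We prove the second inequality starting from the leaves. At a leaf $u$ we have $V_uv=\zeta\,Uv\otimes\ket{0^a}$, where $\zeta$ has modulus one and is an entry of $(U^\dagger\otimes I)V_u$. By Lemma \ref{lem:phase} we have $\zeta\in R$, and so $\beta(u)=h(\zeta\,\phi\otimes\ket{0^a})\leq0$. If $u$ has one child $u'$, reached by the gate $G$, then $V_u=G^{-1}V_{u'}$. Hence $\beta(u)=\beta(u')$ for a Clifford operator, and $\beta(u)\leq\beta(u')+2$ for a Toffoli gate. If $u$ is a measurement, then
\[
V_u=(V_{u_+}+V_{u_-})/\sqrt2,
\]
and \eqref{eq:height} gives $\beta(u)\leq\max\{\beta(u_+),\beta(u_-)\}+2$. This proves the Claim.

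At a leaf, \eqref{eq:max} forces $\alpha\geq2g$. So every branch has at least $g$ Toffoli gates. Choose a branch, and let $u$ be the vertex just before its $g$-th Toffoli gate. Then $t(u)=g-1$ and $\alpha(u)<2g$. By \eqref{eq:max} and the Claim, we get $r(u)\geq g$. Thus some branch through $u$ has at least $2g-1$ Toffoli gates and measurements in total.
\end{proof}

\begin{theorem}\label{thm:tradeoff}
Let $U$ and $g\geq1$ be as in a row of Table \ref{table}. Then, for every $m\geq0$,
\[
\Tof_m(U)=\max\{g,\ 2g-1-m\}.
\]
\end{theorem}

\begin{proof}
The lower bound is Proposition \ref{prop:adaptive}. For the upper bound we use the method of \cite{Jon,Gid}. Consider an erasure $w\leftarrow w\oplus q$ in a ladder for $U$, where $q=\ell_0\oplus\ell_1\ell_2$. Just before it, the state has the form $\sum_yb_y\ket y\otimes\ket{q(y)}$, where the last qubit is $w$. Measuring the Pauli observable $HZH$ on this qubit gives
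\[
\frac1{\sqrt2}\sum_y(\pm1)^{q(y)}b_y\ket y\otimes\ket\pm ,
\]
so the measurement is unbiased. Since $q$ has degree at most two, $\ket y\mapsto(-1)^{q(y)}\ket y$ is a Clifford operator. Thus, after either outcome, a Clifford operator removes the signs and returns the last qubit to $\ket0$.

So an erasure can be carried out with one unbiased measurement and no Toffoli gate. We do this for $\min\{m,g-1\}$ of the erasures.
\end{proof}

\begin{remark}
Gidney's adder modulo $2^n$ needs only $n-1$ Toffoli gates. By Theorem \ref{thm:tradeoff}, any circuit with unbiased measurements that attains this count has a branch with at least $n-2$ measurements. A trade-off between non-Clifford gates and measurements for a different task, error correction, is studied in \cite{TMM}.
\end{remark}

\section{Further results and open problems}\label{sec:more}

In \eqref{eq:implements} the ancillas must return to $\ket{0^a}$. Part of the cost of uncomputation remains if they may be left in any state independent of the input.

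\begin{proposition}\label{prop:garbage}
Let $U$ have a gap of order $g$, and let $V$ be a circuit of Clifford operators and $t$ controlled Clifford gates. If there is $\gamma\in\caH_a$ such that $V(v\otimes\ket{0^a})=Uv\otimes\gamma$ for all $v$, then $t\geq(3g-1)/2$.
\end{proposition}

\begin{proof}
Let $\psi,\phi\in L_n$ satisfy $0<\rho(U\psi-\phi)\leq2^{-g}$. Then $h(U\psi-\phi)\geq2g$ and $h(\phi)\leq0$, so $h(U\psi)\geq2g$. Since $\ket{0^n}\otimes\gamma=(U^\dagger\otimes I)V\ket{0^{n+a}}$, the vector $\gamma$ is a unit vector of $E_a$, and $h(\gamma)\geq0$ by Lemma \ref{lem:minimum}. By Lemma \ref{lem:gates} and \eqref{eq:height},
\begin{equation}\label{eq:g1}
2t\geq h(U\psi\otimes\gamma)\geq2g+h(\gamma).
\end{equation}
In particular $t\geq g$. Write $V=V_2V_1$, where $V_1$ has exactly $g-1$ of the $t$ gates. The vector
\[
V_1(\psi\otimes\ket{0^a})-V_2^{-1}(\phi\otimes\gamma)
\]
has the same length as $U\psi-\phi$, so its height is at least $2g$. Its first term has height at most $2g-2$. Hence
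\begin{equation}\label{eq:g2}
2(t-g+1)+h(\gamma)\geq h\big(V_2^{-1}(\phi\otimes\gamma)\big)\geq2g.
\end{equation}
Adding \eqref{eq:g1} and \eqref{eq:g2}, we get $4t\geq6g-2$.
\end{proof}

The Midpoint Lemma also applies to approximation. Let $R_\theta=\mathrm{diag}(e^{-i\theta/2},e^{i\theta/2})$. Selinger \cite{Sel} proved that, in the worst case, an ancilla-free Clifford+$T$ circuit needs $4\log_2(1/\varepsilon)-9$ gates $T$ to approximate $R_\theta$ within $\varepsilon$. Under a hypothesis on the distribution of primes, his algorithm attains this bound up to an additive constant. Using rotations close to the identity, as he does, we extend the lower bound to circuits with ancillas.

\begin{proposition}\label{prop:rotation}
For every $0<\varepsilon\leq1$ there is an angle $\theta$ with the following property. If a Clifford+$T$ circuit $V$, with any number $a$ of ancillas, satisfies
\[
\big\|V(v\otimes\ket{0^a})-R_\theta v\otimes\ket{0^a}\big\|\leq\varepsilon
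\]
for all unit vectors $v\in\caH_1$, then it has more than $4\log_2(1/\varepsilon)-12$ gates $T$.
\end{proposition}

\begin{proof}
Choose $\theta$ with $|e^{-i\theta/2}-1|=2\varepsilon$. Let $\psi=\ket{0^{1+a}}$ and $\delta=V\psi-\psi$, so that $\varepsilon\leq\|\delta\|\leq3\varepsilon$. The vector $\sigma(\delta)$ is a difference of two unit vectors, and hence $0<\rho(\delta)\leq6\varepsilon$. If $V$ has $t$ gates $T$, the Midpoint Lemma gives $2^{-(t+1)/4}\leq6\varepsilon$. The result follows because $4\log_26+1<12$.
\end{proof}

Note that Proposition \ref{prop:rotation}, unlike our other results, fixes the global phase of the approximation.

\subsection{Open problems}
Our method leaves the following questions unanswered.

\medskip
(1) Theorem \ref{thm:mcx} and the construction of Maslov \cite{Mas} give $4k-5\leq\Tc(C^kX)\leq8k-9$. We do not know the correct leading constant. As shown in \cite{Maz}, the same problem governs the cost of approximating $C^kX$ by random mixtures of Boolean oracles.

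\medskip
(2) Is the Toffoli count additive on tensor products of the operators of Table \ref{table}? We do not know whether $\Tof(C^kX\otimes C^kX)=4k-6$ for all $k$.

\medskip
(3) Suppose that the ancillas are only borrowed, that is, they start in an unknown state which must be restored. Then $4k-8$ Toffoli gates suffice for $C^kX$ when $k\geq3$, see \cite{Bar,KG}. Our bound $2k-3$ still holds, but it does not distinguish borrowed ancillas from clean ones.

\medskip
(4) Let $f$ be a Boolean function of degree $d\geq2$. Does the permutation $(x,z)\mapsto(x,z\oplus f(x))$ always have Toffoli count at least $2d-3$? By Theorem \ref{thm:criterion}, this is true if $f$ takes the value one exactly once on some affine subspace of dimension $d$.

\medskip
(5) We do not know whether Theorem \ref{thm:tradeoff} holds for biased measurements, or whether the bound of Proposition \ref{prop:garbage} can be raised to $2g-1$.

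\end{document}
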